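\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}

\def\ot{\otimes}
\def\we{\wedge}
\def\cO{\mathcal O}\def\cS{\mathcal S}\def\cL{\mathcal L}\def\cE{\mathcal E}
\def\fg{\mathfrak g}\def\fsl{\mathfrak{sl}}
\def\CC{\mathbb C}\def\RR{\mathbb R}\def\ZZ{\mathbb Z}
\def\TT{\mathbb T}\def\PP{\mathbb P}
\def\tr{\operatorname{tr}}\def\lcm{\operatorname{lcm}}
\def\eps{\varepsilon}

\begin{document}

\title{Tensor squares of rectangular representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the constituents of the tensor square of the irreducible
representation of the symmetric group attached to a rectangle of any height
$d\ge 7$, leaving aside finitely many weights of $SL_{d^2}$. For large $d$ we
also prove that a partition occurs whenever its $d^2$ parts are congruent modulo
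$\lcm(2,d)$, as Manivel proved for $d=2$, and we deduce the degrees of the
invariants of large cubic tensors. The first result comes from generic
stabilizers on Grassmannians, the second from a deformation of Weyl's integral.
\end{abstract}

\maketitle

\section{Introduction}

To each partition $\lambda$ of an integer $N$ corresponds an irreducible complex
representation $[\lambda]$ of the symmetric group $\cS_N$. The Kronecker
coefficient $k_{\lambda\mu\nu}$ is the multiplicity of $[\nu]$ in
$[\lambda]\ot[\mu]$. The case where $\lambda=\mu$ is the rectangle $(n^d)$, with
$d$ parts equal to $n$, arises in geometric complexity theory, where one wants to
know which of these coefficients vanish. The constituents of $[n^d]\ot[n^d]$ have
at most $d^2$ parts. We write them as $\lambda=(\lambda_1,\ldots,\lambda_{d^2})$,
allowing zeros.

For $d=2$, Manivel \cite{man1} proved that $[\lambda]$ occurs exactly when its
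four parts have the same parity, and then with multiplicity one (see also
\cite{gwxz}). For larger heights the known results are partial. B\"urgisser,
Christandl and Ikenmeyer \cite{bci} showed that some unspecified multiple of any
$\lambda$ occurs in the square of a rectangle of height $d$. Manivel \cite{man2}
expressed the limit of the multiplicity, when $\lambda_1$ grows, in terms of
invariants of $\fsl_d$. Ikenmeyer and Panova \cite{ip} decided which $\lambda$
occur when the first row holds most of the boxes and the number of rows is small
compared with the sides of the rectangle. They found six exceptional values of
$(\lambda_2,\lambda_3,\ldots)$.

Our first result allows any number of rows and does not ask for a dominant first
row. Say that a non-increasing sequence $\rho$ of $D=d^2-1$ integers is
{\it exceptional} if $\rho$ or its dual $(-\rho_D,\ldots,-\rho_1)$ is, up to the
addition of a constant and after padding with zeros, one of
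$$(1),\quad (1^2),\quad (1^4),\quad (1^6),\quad (2,1),\quad (3,1),\quad (2,1^{D-2}).$$
The first six are those of \cite{ip}.

\begin{theo}
For every $d\ge 7$ there is a constant $C_d$ with the following property. Let
$\lambda=(\lambda_1,\ldots,\lambda_{d^2})$ be a partition of $nd$ such that
$\lambda_1-\lambda_{d^2}\ge C_d$. Then $[\lambda]$ occurs in $[n^d]\ot[n^d]$ if
and only if neither $(\lambda_2,\ldots,\lambda_{d^2})$ nor
$(\lambda_1,\ldots,\lambda_{d^2-1})$ is exceptional.
\end{theo}

The multiplicity only depends on the differences between the parts of $\lambda$,
so the hypothesis leaves out finitely many cases for each $d$. Once $n\ge dC_d$,
it holds for every $\lambda$ with fewer than $d^2$ non zero parts. It cannot be
dropped, since $[1^{nd}]$ only occurs for $n=d$.

\medskip
Thus the parity obstruction of height two disappears in larger heights. Our
second result extends the other half of Manivel's theorem, and has no condition
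on $\lambda_1-\lambda_{d^2}$.

\begin{theo}
There is an integer $d_0$ such that the following holds for all $d\ge d_0$.
\begin{enumerate}
\item For $0\le m\le d^2$, the representation $[d^m]$ occurs in $[m^d]\ot[m^d]$,
except exactly when $d$ is odd and $m\in\{2,d^2-2\}$.
\item For every $n$, the product $[n^d]\ot[n^d]$ contains $[\lambda]$ for each
partition $\lambda=(\lambda_1,\ldots,\lambda_{d^2})$ of $nd$ whose parts are all
congruent modulo $\lcm(2,d)$.
\end{enumerate}
\end{theo}

So $\lcm(2,d)$ is a stretching factor, in the sense of \cite{bci}, for all the
partitions with at most $d^2$ parts at once. No smaller integer has this
property: the partition $(1)$ requires a multiple of $d$, and $(1,1)$ rules out
$d$ itself when $d$ is odd.

Amanov and Yeliussizov \cite{ay} proved (1) for even $d$ and
$m\le\sqrt d/2-1$. They derived it for even $d$ and all $m$ from a
three-dimensional Alon-Tarsi conjecture, which we do not use. Further values of
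$m$ are treated in \cite{bi,lzx}, and precise asymptotics for $m=d$ are announced
in \cite{slo}. Statement (1) has the following consequence. For large $m$, it
answers Problem 5.17 of B\"urgisser and Ikenmeyer \cite{bi}, and confirms the
minimal degree conjectured in \cite{ay} for tensors of order three.

\begin{coro}
For $m$ large enough, the degrees of the non constant homogeneous
$SL_m^3$-invariants of $\CC^m\ot\CC^m\ot\CC^m$ are the integers $md$ with
$d\ge\sqrt m$, except that $md$ is missing when $d$ is odd and $m=d^2-2$.
\end{coro}

We do not compute $C_d$ or $d_0$, and we give no formula for the multiplicities.
We expect Theorem 2 to hold for every $d$, but our method does not reach the
finitely many pairs $(m,d)$ with $d<d_0$.

\section{Schur-Weyl duality and invariant sections}

Let $E$ be the space of $d\times d$ matrices and $M=d^2$ its dimension. The group
$G=SL_d\times SL_d$ acts on $E$ by $(g,h)X=gXh^{-1}$, and we denote its center by
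$Z$. For a partition $\lambda$ of $nd$, Schur-Weyl duality gives
$$k_{(n^d)(n^d)\lambda}=\dim (S_\lambda E)^G.$$
The right hand side only depends on the dominant weight $\sum a_j\omega_j$ of
$SL(E)$, where $a_j=\lambda_j-\lambda_{j+1}$. We also denote this weight by
$\lambda$, and call it {\it admissible} if $d$ divides $\sum ja_j$.

Let $\Gamma_d$ be the set of dominant weights for which $(S_\lambda E)^G\ne0$. It
is stable under duality, which exchanges $\omega_j$ and $\omega_{M-j}$. It is
also stable under addition, since by the Borel-Weil theorem one can multiply
invariant sections of line bundles on the flag variety.

Conjugating two of the three partitions preserves a Kronecker coefficient. Hence
the number
$$K(m,d)=k_{(d^m)(d^m)(d^m)}=k_{(m^d)(m^d)(d^m)}$$
vanishes for $m>d^2$, and for $1\le m\le d^2$ we have
\begin{equation}\label{both}
K(m,d)>0\iff d\omega_m\in\Gamma_d\iff d\omega_m\in\Gamma_m.
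\end{equation}
The invariants of $\CC^m\ot\CC^m\ot\CC^m$ have degrees divisible by $m$, and
those of degree $md$ form a space of dimension $K(m,d)$. So Corollary 1 follows
from Theorem 2.

\smallskip
We will produce elements of $\Gamma_d$ by the following standard principle. For a
point $L$ of the Grassmannian $Gr(j,E)$, let
$$W_\lambda(L)=S_{(\lambda_1,\ldots,\lambda_j)}L\ot
S_{(\lambda_{j+1},\ldots,\lambda_M)}(E/L).$$
If $\lambda$ is admissible, $Z$ acts trivially on this space.

\begin{lemm}\label{lift}
Let $F$ be a $G$-invariant section of $\cO(\delta)$ on $Gr(j,E)$, with
$\delta>0$. Let $L$ be a point whose orbit is closed in the affine open set
$\{F\ne0\}$, and $H$ its stabilizer. If $W_\lambda(L)^H\ne0$, then
$\lambda+N\delta\omega_j\in\Gamma_d$ for all large $N$. Conversely, if the orbit
of $L$ is dense and $\lambda\in\Gamma_d$, then $W_\lambda(L)^H\ne0$.
\end{lemm}

\proof
The duals of the spaces $W_\lambda(L)$ form a vector bundle whose space of
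sections is $(S_\lambda E)^\vee$. Twisting it by $\cO(1)$ adds $\omega_j$ to
$\lambda$. The group $H$ is reductive since $G/H$ is affine, so the fiber at $L$
has invariants if and only if $W_\lambda(L)$ does.

Such an invariant defines a $G$-invariant section over the orbit. This section
extends to $\{F\ne0\}$, and the extension can be taken invariant because $G$ is
reductive. Its product with a large power of $F$ is regular everywhere.
Conversely, a non zero invariant section cannot vanish on a dense orbit. \qed

\section{Proof of Theorem 1}

We start with a dimension count of the kind introduced in \cite{ave}.

\begin{lemm}\label{free}
If $d\ge4$ and $3\le j\le M-3$, the stabilizer in $G$ of a very general point of
$Gr(j,E)$ is $Z$.
\end{lemm}

\proof
A non trivial closed subgroup of $G/Z$ contains an element $x\ne1$ which is
unipotent or of finite order. Such elements form countably many conjugacy
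classes. So it is enough to check that the codimension of the fixed locus of $x$
is larger than the dimension of its class.

Represent $x$ by a pair $(g,h)$, both semisimple or both unipotent. The
{\it type} of a semisimple operator is the list of the dimensions of its
eigenspaces. The type of a unipotent operator is the partition conjugate to its
Jordan type. Let $(u_t)$, $(v_t)$ and $(w_t)$ be the types of $g$, of $h$, and of
$(g,h)$ acting on $E$. Then $w=\max w_t$ is smaller than $M$, and is the
dimension of some eigenspace $\{X: gX=\zeta Xh\}$. With suitable indexing,
$w=\sum u_tv_t\le\frac12\sum(u_t^2+v_t^2)$. The class of $x$ therefore has
dimension
$$2M-\sum(u_t^2+v_t^2)\le 2(M-w).$$

The $x$-stable subspaces $L$ of a given type $(j_t)$ form a family of dimension
$\dim\mathrm{Hom}_x(L,E)-\dim\mathrm{End}_x(L)=\sum j_t(w_t-j_t)$. By the
concavity of $y(1-y)$,
$$\sum j_t(w_t-j_t)\le w\sum w_t\,\frac{j_t}{w_t}\Big(1-\frac{j_t}{w_t}\Big)
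\le \frac wM\,j(M-j).$$
So the fixed locus has codimension at least $(M-w)j(M-j)/M$. This exceeds
$2(M-w)$, because $j(M-j)\ge3(M-3)>2M$. \qed

\begin{coro}\label{stable}
Let $d\ge5$. There is a positive multiple $\delta$ of $d$ such that
$\delta\omega_j\in\Gamma_d$ for all $j$, and such that every admissible $\lambda$
has the following properties.
\begin{enumerate}
\item If $2\le j\le M-2$, then $\lambda+N\delta\omega_j\in\Gamma_d$ for large $N$.
\item If $S_{(\lambda_2,\ldots,\lambda_M)}\fsl_d$ has non zero $SL_d$-invariants,
then $\lambda+N\delta\omega_1\in\Gamma_d$ for large $N$. Otherwise
$\lambda\notin\Gamma_d$.
\end{enumerate}
Moreover, for every $d\ge4$, all the large multiples of $\omega_d$ belong to
$\Gamma_d$.
\end{coro}

\proof
We apply Lemma \ref{lift} for each $j\le M-3$, treat $M-2$ and $M-1$ by duality,
and take for $\delta$ a common multiple of the degrees of the invariants used.

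Suppose $3\le j\le M-3$. By a theorem of Popov \cite{pop}, if a connected
semisimple group acts on a factorial affine variety with finite generic
stabilizer, then its general orbits are closed. This applies to the cone over
$Gr(j,E)$. Choose a non zero point of the cone with closed orbit, lying over a
point $L$ with stabilizer $Z$. Some homogeneous invariant $F$ of positive degree
does not vanish there. The orbit of $L$ is closed in $\{F\ne0\}$, since the
hypersurface $F=1$ of the cone is finite over this open set. Lemma \ref{lift}
then applies to every admissible $\lambda$. This argument only needs $d\ge4$.
Since all the multiples of $\omega_d$ are admissible, it also gives the last
assertion.

Suppose $j=2$, and let $F(L)$ be the discriminant of the binary form $\det|_L$.
When $F(L)\ne0$, we may assume that $L$ is spanned by the identity and a diagonal
matrix with distinct entries. The stabilizer of $L$ permutes the $d$ singular
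points of $\PP L$. The elements that fix each of them act on $L$ by scalars, and
form the group $ZT$, where $T$ is the diagonal torus acting by conjugation. So
all the orbits in $\{F\ne0\}$ have the same dimension, and are closed. For
general $L$ the stabilizer is exactly $ZT$, since no non trivial homography
preserves $d\ge5$ general points.

Now $T$ acts trivially on $L$. Its weights on $E/L$ are the roots, which come in
opposite pairs, and zero, with multiplicity $d-2$. Hence every exterior power of
$E/L$ contains a non zero $T$-invariant. Taking Cartan products, so does every
Schur power. This proves (1).

For $j=1$, take $F=\det$ and let $L$ be spanned by the identity. Its orbit is
$\{F\ne0\}$, its stabilizer is $Z\cdot SL_d$, and $E/L\simeq\fsl_d$. This gives
(2), which is essentially contained in \cite{man2}. \qed

\medskip
It remains to decide which Schur powers of the adjoint representation have
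invariants. When $d$ is large compared with $|\rho|$, this was done in \cite{ip}.
We need it for fixed $d$ and all $\rho$.

\begin{lemm}\label{adj}
Let $d\ge7$ and $\fg=\fsl_d$. Then $S_\rho\fg$ has non zero $SL_d$-invariants if
and only if $\rho$ is not exceptional.
\end{lemm}

\proof
Call $\rho$ {\it good} if there are such invariants. Good weights are stable
under addition, under duality, and under adding a constant to all the entries.
Let $\varpi_i=(1^i,0^{D-i})$ for $0\le i\le D$. We use three known facts.
\begin{itemize}
\item[(a)] The invariants of $\we\fg$ form an exterior algebra on generators of
degrees $3,5,\ldots,2d-1$ (Hopf-Koszul-Samelson). So $\varpi_r$ is good if and
only if $r$ is a sum of distinct integers from this list. This means that
$\min(r,D-r)\notin\{1,2,4,6\}$, as one checks for $d=7$ and then by induction
on $d$.
\item[(b)] The space $\mathrm{Hom}_{SL_d}(\fg,\we\fg)$ is a free module over the
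algebra generated by the first $d-2$ of these generators, with one basis element
in each degree $1,\ldots,2d-2$ \cite{dpp}. So $\fg$ has multiplicities $1,2,3$ in
$\we^3\fg,\we^5\fg,\we^7\fg$.
\item[(c)] For $N\le d$, the products of traces indexed by the permutations
without fixed points form a basis of the invariants of $\fg^{\ot N}$ \cite{pro}.
For $N=2,3,4$, the resulting $\cS_N$-modules are $[2]$, $[3]\oplus[1^3]$ and
$2[4]\oplus2[2,2]\oplus[2,1,1]$. For $N=5$ the module contains $[2,2,1]$, which
occurs in the permutation module on the $5$-cycles.
\end{itemize}
By (a) and (c), the first six exceptional weights are not good. The last one
corresponds to $\fsl(\fg)$, and is not good by Schur's lemma.

For the converse we use the trace form, through which $SL_d$ maps to $SO(\fg)$.
Let $V_\mu$ be the traceless part of $S_\mu\fg$. Let $T_k\subset\fg\ot\we^k\fg$
be the common kernel of the wedge product and the contraction, so that
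$T_k\simeq T_{D-k}$. We have
\begin{gather*}
S^k\fg=V_{(k)}\oplus S^{k-2}\fg,\qquad
S_{(2,2,1)}\fg=V_{(2,2,1)}\oplus S_{(2,1)}\fg,\\
\fg\ot\we^k\fg=T_k\oplus\we^{k+1}\fg\oplus\we^{k-1}\fg .
\end{gather*}
Counting invariants with (a), (b) and (c), we see that each of the irreducible
$SO(\fg)$-modules
$$V_{(3)},\quad V_{(4)},\quad V_{(2,2,1)},\quad T_3,\quad T_5,\quad T_7$$
contains some. So $\rho$ is good as soon as $S_\rho\fg$ has a non zero
equivariant map to one of them.

Fix an orthonormal basis $e_1,\ldots,e_D$ of $\fg$, and normalize $\rho$ to be a
partition. Then $S_\rho\fg$ contains the tensor product $v_\rho$ of the vectors
$e_1\we\cdots\we e_i$, where $i$ runs over the lengths of the columns. Let
$O=\{t:\rho_t\text{ is odd}\}$ and $r=|O|$, and let $e_O$ be the wedge product of
the $e_t$ for $t\in O$. After adding $1$ to all the entries if necessary, we may
assume that $r\le D/2$.

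\smallskip\noindent {\it Step 1.}
Order the columns by decreasing length. Contract the second one into the first,
the fourth into the third, and so on, and take the wedge product of the results.
This sends $v_\rho$ to $\pm e_O$, so $S_\rho\fg$ maps onto $\we^r\fg$. Hence
$\rho$ is good unless $r\in\{1,2,4,6\}$. In particular $2\nu$ is good for every
dominant $\nu$.

\smallskip\noindent {\it Step 2.}
Suppose that the even entries of $\rho$ are not all equal. Choose $p<q$ outside
$O$ such that $\rho_p>\rho_q$ and all the indices in between belong to $O$. Then
$\rho$ has two distinct columns of lengths $p$ and $q-1$. Contract all but one of
the $p$ indices of the former into the latter, and treat the other columns as in
Step 1. This sends $v_\rho$ to a non zero multiple of
$$y=\sum_{t\le p,\ t\notin O}e_t\ot(e_t\we e_O)\in\fg\ot\we^{r+1}\fg.$$
The wedge product kills $y$. The component of $y$ in $\we^r\fg$ is proportional
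to the same sum taken over all $t\notin O$. Since $t=p$ occurs in $y$ and $t=q$
does not, $y$ has a non zero component in $T_{r+1}$. So $\rho$ is good if
$r\in\{2,4,6\}$.

If the odd entries are not all equal, the same construction applied to
$\rho+\varpi_D$ gives a non zero map to $T_{D-r+1}\simeq T_{r-1}$. So $\rho$ is
good if $r\in\{4,6\}$.

\smallskip\noindent {\it Step 3: $r=4$ or $6$.}
Up to duality, only the weights $a\varpi_r$ with $a$ odd are left. The case $a=1$
is exceptional, so it suffices to show that $3\varpi_r$ is good. For
$x_1,\ldots,x_r\in\fg$, let $Q$ be their Gram matrix, and let
$P=\sum_\sigma\mathrm{sgn}(\sigma)x_{\sigma(1)}\cdots x_{\sigma(r)}$. The
invariant
$$f=\sum_{s,t}\mathrm{adj}(Q)_{st}\tr(x_sx_tP)$$
transforms by $\det^3$ under $GL_r$. We must check that it is not zero.

Take $x_1=\mathrm{diag}(1,-1,0,0,0,i,-i,0,\ldots,0)$, which is isotropic, and
take $x_2,\ldots,x_r$ in $x_1^\perp$. Then $f$ is the product of $\tr(x_1^2P)$ by
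the Gram determinant of $x_2,\ldots,x_r$. The latter is not identically zero. Nor
is the former: on the matrix units $E_{12},E_{23},\ldots,E_{r-1,1}$ it equals
$$\sum_{u\in\ZZ/(r-1)}z_u^2\sum_{k=0}^{r-1}(-1)^kz_{u+k}=2,$$
where $z_1,\ldots,z_{r-1}$ are the first diagonal entries of $x_1$. Hence
$f\ne0$.

\smallskip\noindent {\it Step 4: $r=2$.}
Up to duality and a constant, only $(a,b,0,\ldots,0)$ and $(a,0,\ldots,0,-b)$ are
left, with $a\ge b\ge1$ both odd. If it is not exceptional, such a weight is the
sum of some $2\nu$ and of one of $(3,3)$, $(5,1)$, $(3,0,\ldots,0,-1)$. The first
is good because of the invariant $\tr([x_1,x_2]^3)$. For the other two, $v_\rho$
can be sent to $e_1^3e_2$ and to $e_1^3e_D$ respectively. These quartics are not
divisible by $\sum e_t^2$, so they have non zero components in $V_{(4)}$.

\smallskip\noindent {\it Step 5: $r=1$.}
Here $\rho=\varpi_{p-1}+\varpi_p+2\nu$ for some $p$ and some dominant $\nu$. If
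$\nu$ is not constant, it is enough to treat $\nu=\varpi_k$ with $0<k<D$. Then
$v_\rho$ can be sent to $(e_1^2+\cdots+e_k^2)e_p$, which has a non zero component
in $V_{(3)}$.

If $\nu$ is constant, we may assume by duality that $p\le(D+1)/2$. The cases
$p=1,2$ are exceptional. For $p\ge8$, both $\varpi_{p-1}$ and $\varpi_p$ are good
by (a). For $3\le p\le7$ we use Littlewood's rule (see \cite{htw}): if $\rho$ has
at most $D/2$ rows, the multiplicity of $V_\mu$ in $S_\rho\fg$ is the sum over
$\beta$ of the Littlewood-Richardson coefficients $c^\rho_{\mu,2\beta}$. Taking
$2\beta=(2^{p-3})$, we find that $S_{(2^{p-1},1)}\fg$ contains $V_{(2,2,1)}$.
\qed

\medskip
We can now prove Theorem 1. Its condition is necessary by Corollary
\ref{stable}(2), Lemma \ref{adj} and duality.

Conversely, suppose that $\lambda=\sum a_i\omega_i$ satisfies the condition. Let
$b_i=a_i$ if $a_i<3$. Otherwise, let $b_i$ be the integer congruent to $a_i$
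modulo $\delta$ such that $3\le b_i<3+\delta$. The weight $\mu=\sum b_i\omega_i$
is admissible, and belongs to a finite set that only depends on $d$. It still
satisfies the condition, because consecutive entries of an exceptional sequence
differ by at most two.

By Corollary \ref{stable}, Lemma \ref{adj} and duality, there is an integer
$N=N(d)$ such that $\mu+N\delta\omega_j\in\Gamma_d$ for all $j$. If
$\lambda_1-\lambda_M=\sum a_i$ is large enough, some $a_j$ is at least
$b_j+N\delta$. Then $\lambda$ is the sum of $\mu+N\delta\omega_j$ and of weights
of the form $\delta\omega_i$. Hence $\lambda\in\Gamma_d$, and Theorem 1 is
proved.

\section{Proof of Theorem 2}

The main step is the following statement.

\begin{prop}\label{bulk}
If $d$ is large enough and $d^2/9\le m\le d^2/2$, then $K(m,d)>0$.
\end{prop}

By skew duality, $K(m,d)$ is the multiplicity of the character
$\det^m\ot\det^m\ot\det^m$ of $U(d)^3$ in $\we^{md}(\CC^d\ot\CC^d\ot\CC^d)$ (see
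\cite{imw,ay}). We compute it by Weyl's integration formula. Without the Weyl
density, the integral would be the one used by Barvinok and Hartigan \cite{bh} to
count three-dimensional arrays of zeros and ones. The density pushes the mass
into a region where the integrand oscillates, so we will have to move the
contour.

Let $p=m/d^2$, $v=p(1-p)$ and $\kappa=(1-2p)/6$. From now on $d$ is large. The
positive constants $C$ and $\eps$, which may change from line to line, and those
implied by $O(\cdot)$, are absolute.

Let $\cL$ be the space of real arrays $\theta=(\theta_s)$, indexed by
$s=(a,b,c)\in\{1,\ldots,d\}^3$, of the form
$\theta_{abc}=\alpha_a+\beta_b+\gamma_c$. It has dimension $3d-2$. We write
$|\cdot|$ for the Euclidean norm of arrays, and multiply arrays entrywise. Let
$\TT$ be the image of $\cL$ in $(\RR/2\pi\ZZ)^{d^3}$, a torus that we equip with
its Haar probability measure. For $t\le1$, the polytope
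$B(t)=\{\theta\in\cL:\|\theta\|_\infty\le t\}$ embeds in $\TT$.

A {\it slice} is a set of indices obtained by fixing one coordinate. For an array
$f$, let $f_S$ be its mean over the slice $S$, and $\bar f$ its global mean. The
orthogonal projection onto $\cL$ is given by
\begin{equation}\label{proj}
(\Pi f)_s=f_{S_1}+f_{S_2}+f_{S_3}-2\bar f,
\end{equation}
where $S_1,S_2,S_3$ are the slices through $s$. It preserves the means over
slices, and has norm at most $5$ on $\ell^1$ and on $\ell^\infty$. Moreover
$\|h\|_\infty\le5|h|/d$ for $h\in\cL$.

Let $r$ run over the pairs $S<S'$ of parallel slices, and put
$r^\pm(\theta)=\theta_S\pm\theta_{S'}$. The $r^-$ are the positive roots of
$U(d)^3$. For $\theta\in\cL$ we have
\begin{equation}\label{roots}
\begin{gathered}
\sum_r r^+(\theta)=3d(d-1)\bar\theta,\qquad
\sum_r\big(r^+(\theta)^2+r^-(\theta)^2\big)\le \frac{6|\theta|^2}{d},\\
r^-(\Pi(\theta^2))=r^-(\theta)\,r^+(\theta).
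\end{gathered}
\end{equation}
Define
\begin{gather*}
\psi(z)=(1-p+pe^{iz})e^{-ipz},\qquad
\Delta(\theta)=\prod_r4\sin^2\frac{r^-(\theta)}2,\\
\Phi(\theta)=\Delta(\theta)\prod_s\psi(\theta_s).
\end{gather*}
The function $\Phi$ is entire on $\cL\ot\CC$ and descends to $\TT$. The product
$\prod(1-p+pe^{i\theta_s})$ is the sum over $N$ of $p^N(1-p)^{d^3-N}$ times the
character of $\we^N$. The product $\prod e^{ip\theta_s}$ is the character
$\det^m\ot\det^m\ot\det^m$. Weyl's formula therefore gives
\begin{equation}\label{weyl}
(d!)^3\,p^{md}(1-p)^{d^3-md}\,K(m,d)=\int_\TT\Phi .
\end{equation}

Near zero, $\log\psi(z)=-\frac v2z^2-iv\kappa z^3+O(z^4)$, and this is a power
series in $iz$ with real coefficients. Hence
\begin{equation}\label{taylor}
\log\psi(x+iy)=-\frac v2x^2-iv(xy+\kappa x^3)+g_1(x,y),
\end{equation}
where $g_1$ has the following property. If $x$ has weight $1$ and $y$ has weight
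$2$, then $\mathrm{Re}\,g_1$ is even in $x$ and only has terms of weight at least
$4$, while $\mathrm{Im}\,g_1$ is odd in $x$ and only has terms of weight at least
$5$.

\medskip
We now deform the contour. Let $\eta=d^{-2/5}$ and
$$\xi(\theta)=-\kappa\,\Pi(\theta^2)-\tau\mathbf 1,\qquad
\tau=\frac{6\kappa(d-1)}{vd^2}=O(1/d),$$
where $\mathbf 1$ is the constant array. Choose a smooth function
$\chi:\cL\to[0,1]$, equal to $1$ on $B(\eta)$ and supported in the interior of
$B(2\eta)$, such that $|D\chi(h)|\le C\|h\|_\infty/\eta$. On $B(2\eta)$, put
$$z(\theta)=\theta+i\chi(\theta)\xi(\theta),\qquad
\tilde\Phi(\theta)=\Phi(z(\theta))\det Dz(\theta).$$
Since $\Phi$ is holomorphic and $z$ is the identity near the boundary, Stokes'
theorem shows that $\Phi$ and $\tilde\Phi$ have the same integral over
$B(2\eta)$.

Let us estimate $|\tilde\Phi|$ on $B(2\eta)$. There we have
$\|\xi\|_\infty=O(\eta^2)$, and $D(\chi\xi)$ has norm $O(\eta)$ on $\ell^\infty$.
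So $|\det Dz|=e^{O(d)}$. By \eqref{taylor},
$$\log|\psi(z_s)|=-v(1-\cos\theta_s)+O(\theta_s^4+\xi_s^2),$$
and $|\xi|^2=O(d+\sum\theta_s^4)$. By \eqref{roots} we have
$r^-(z)=r^-(\theta)(1-i\chi\kappa r^+(\theta))$, and therefore
$|\Delta(z)|=\Delta(\theta)e^{O(|\theta|^2/d)}$. Finally
$|\theta|^2/d\le d+\sum\theta_s^4$. Altogether, there is an absolute constant $A$
such that
$$|\tilde\Phi|=\Delta\exp\Big(-v\sum_s(1-\cos\theta_s)+J\Big),\qquad
|J|\le A\Big(d+\sum_s\theta_s^4\Big).$$

Let $\|t\|$ be the distance from $t$ to $2\pi\ZZ$. Put
$u(t)=v(1-\cos t)-A\|t\|^4$ if $\|t\|\le t_0$, and $u(t)=v(1-\cos t)$ otherwise.
We choose the absolute constant $t_0>0$ small enough to have
$\eps\|t\|^2\le u(t)\le\|t\|^2$. Let
$$\Phi^*=\Delta\exp\Big(-\sum_su(\theta_s)\Big),\qquad I^*=\int_\TT\Phi^*.$$
For real $t$ we have $|\psi(t)|^2=1-2v(1-\cos t)$, so $|\Phi|\le\Phi^*$ on $\TT$.
On $B(2\eta)$, the previous estimate gives
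\begin{equation}\label{comp}
e^{-Ad-2A\sum\theta_s^4}\,\Phi^*\le|\tilde\Phi|\le e^{Ad}\,\Phi^*.
\end{equation}

\begin{lemm}\label{loc}
For $d^{-12/25}\le t\le1$, we have
$\int_{\TT\setminus B(t)}\Phi^*\le e^{-\eps d^2t^2}I^*$.
\end{lemm}

\proof
Choose the angles $\alpha_a,\beta_b,\gamma_c$ at random, with density
$\Phi^*/I^*$. Let $\cE=\sum_s\|\theta_s\|^2$, and let $\cE_S$ be the same sum
over a slice $S$. By integrating only over the region where
$\alpha_a,\beta_a,\gamma_a\in[2a/d^3,(2a+1)/d^3]$ for all $a$, we get
$I^*\ge e^{-Cd^2\log d}$. Since $\Delta\le8^{d^2}$, the event $\cE>d^2\log^2d$
has probability at most $e^{-d^2}$.

Consider the slice $S$ where $a=1$. Fix all the angles except $\alpha_1$, and
suppose that they satisfy $\cE-\cE_S\le d^2\log^2d$. Then some other parallel
slice $S'$, of index $a'$, has $\cE_{S'}\le2d\log^2d$. The conditional density of
$\alpha_1$ is proportional to
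$$\exp\Big(-\sum_{s\in S}u(\theta_s)\Big)\prod_{a>1}
4\sin^2\frac{\alpha_1-\alpha_a}2 .$$
The values of $\alpha_1$ such that $\|\alpha_1-\alpha_{a'}\|\le1/d$, and
$\|\alpha_1-\alpha_a\|\ge1/(2d^2)$ for all $a>1$, form a set of length at least
$1/d$. On this set $\cE_S\le2\cE_{S'}+2$, so the displayed function is at least
$e^{-Cd\log^2d}$. Where $\cE_S>d^2t^2/25$, it is at most $4^de^{-\eps d^2t^2}$.
Since $d^2t^2\ge d^{26/25}$, the conditional probability that $\cE_S>d^2t^2/25$
is at most $e^{-\eps d^2t^2}$.

The same holds for each of the $3d$ slices. So outside an event of probability
$e^{-\eps d^2t^2}$, the mean of $\|\theta_s\|$ over every slice is at most $t/5$.
Averaging the inequality that follows from
$$\theta_{abc}=\theta_{ab'c'}+\theta_{a'bc'}+\theta_{a'b'c}-2\theta_{a'b'c'}$$
over $a',b',c'$, we get $\|\theta_s\|\le t$ for all $s$. The representatives of
the $\theta_s$ in $[-t,t]$ satisfy this identity exactly, because $6t<2\pi$. So
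they define a point of $B(t)$. \qed

\medskip
The deformation was chosen to make the next lemma true.

\begin{lemm}\label{phase}
We have $\mathrm{Re}\int_{B(\eta)}\tilde\Phi\ge\frac12\int_{B(\eta)}|\tilde\Phi|$.
\end{lemm}

\proof
On $B(\eta)$ we have $z=\theta+i\xi$ and $Dz=1-2i\kappa M_\theta$, where
$M_\theta$ is the self-adjoint operator $h\mapsto\Pi(\theta h)$ of $\cL$, of norm
at most $\|\theta\|_\infty$. By \eqref{roots},
$$4\sin^2\frac{r^-(z)}2=r^-(\theta)^2
\exp\Big(-2i\kappa r^+(\theta)+g_2\big(r^-(\theta),r^+(\theta)\big)\Big),$$
where
$$g_2(x,y)=2\log\frac{\sin(x(1-i\kappa y)/2)}{x/2}+2i\kappa y.$$
The function $g_2$ is analytic near the origin and even in $x$. Its real part is
even in $y$ and vanishes to order two. Its imaginary part is odd in $y$ and
vanishes to order three.

Since $\theta\in\cL$, we have
$\sum\theta_s\xi_s=-\kappa\sum\theta_s^3-\tau d^3\bar\theta$. The explicit
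imaginary terms, in \eqref{taylor} and above, therefore add up to
$$-v\sum_s(\theta_s\xi_s+\kappa\theta_s^3)-2\kappa\sum_rr^+(\theta)
=\big(v\tau d^3-6\kappa d(d-1)\big)\bar\theta=0.$$
It follows that
$$\tilde\Phi=\prod_rr^-(\theta)^2\,
\exp\Big(-\frac v2|\theta|^2+R(\theta)+i\Theta(\theta)\Big),$$
where the real functions $R$ and $\Theta$ are defined by
$$R+i\Theta=\sum_sg_1(\theta_s,\xi_s)+\sum_rg_2(r^-,r^+)
+\tr\log(1-2i\kappa M_\theta).$$
Both are invariant under the Weyl group $\cS_d^3$. Moreover $R$ is even and
$\Theta$ is odd. We claim that on $B(\eta)$,
\begin{equation}\label{der}
\|\nabla^2R\|=O(\eta^2),\qquad|\nabla\Theta|=O(d^{-1/10}).
\end{equation}
We differentiate the three terms along a vector $h\in\cL$ with $|h|=1$.
\begin{enumerate}
\item The first two derivatives of $\xi$ are $\xi'=-2\kappa\Pi(\theta h)$ and
$\xi''=-2\kappa\Pi(h^2)$, so $|\xi'|\le\eta$ and $\|\xi''\|_1\le5$. At the points
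$(\theta_s,\xi_s)$, the functions $\partial_x^2g_1$ and $\partial_yg_1$ are
$O(\eta^2)$, while $\partial_x\partial_yg_1=O(\eta)$ and $\partial_y^2g_1=O(1)$.
So the first term has second derivative $O(\eta^2)$. Also
$\mathrm{Im}\,\partial_xg_1=O(\eta^4)$ and
$\mathrm{Im}\,\partial_yg_1=O(\eta^3)$. By the Cauchy-Schwarz inequality, its
imaginary part has first derivative $O(d^{3/2}\eta^4)=O(d^{-1/10})$.
\item By \eqref{roots}, the second term has second derivative $O(1/d)$. Its
imaginary part has first derivative at most
$$C\eta^2\sum_r\big(|r^+(h)|+|r^-(h)|\big)=O(\eta^2d^{1/2})=O(d^{-3/10}).$$
\item We have $\|M_h\|\le5/d$, so the third term has second derivative $O(1/d)$.
Its first derivative is $-2i\kappa\tr M_h+O(\eta)$. The diagonal entries of $\Pi$
are all equal, so $\tr M_h=(3d-2)\bar h=O(d^{-1/2})$.
\end{enumerate}
This proves \eqref{der}.

Now consider the probability measure proportional to $|\tilde\Phi|$ on the
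intersection of $B(\eta)$ with an open Weyl chamber. This set is convex, and the
functions $-\log|r^-|$ are convex on it. By \eqref{der}, the density is $e^{-W}$
with $\nabla^2W\ge v/2$. For such a measure, the Brascamp-Lieb inequality
\cite{bl} states that the variance of a smooth function $f$ is at most $2/v$
times the mean of $|\nabla f|^2$. So $\Theta$ has variance $O(d^{-1/5})$.

By Weyl invariance, $\Theta$ has the same distribution on the chamber as on the
whole of $B(\eta)$. Being odd, it has mean zero. Hence the mean of $\cos\Theta$
is $1-O(d^{-1/5})$. \qed

\medskip
We can now prove Proposition \ref{bulk}. Write
$$\int_\TT\Phi=\int_{B(\eta)}\tilde\Phi+\int_{B(2\eta)\setminus B(\eta)}\tilde\Phi
+\int_{\TT\setminus B(2\eta)}\Phi .$$
By \eqref{comp} and Lemma \ref{loc} with $t=\eta$, the sum of the last two terms
has modulus at most $e^{Ad-\eps d^{6/5}}I^*$.

Let $\eta'=d^{-12/25}$. On $B(\eta')$ we have $\sum\theta_s^4\le d^{27/25}$, and
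by Lemma \ref{loc} this set carries at least half of $I^*$. So by Lemma
\ref{phase} and \eqref{comp}, the real part of the first term is at least
$$\tfrac12\int_{B(\eta')}|\tilde\Phi|\ge\tfrac14\,e^{-Ad-2Ad^{27/25}}I^*.$$
Since $27/25<6/5$, the first term dominates for large $d$, and \eqref{weyl} shows
that $K(m,d)>0$. \qed

\medskip
We finally deduce Theorem 2. By \eqref{both} and duality in $\Gamma_d$, it is
enough to prove (1) for $1\le m\le d^2/2$. By \eqref{both} and addition in
$\Gamma_m$, the integers $d$ such that $K(m,d)>0$ form a semigroup. Let $d_1$ be
such that Proposition \ref{bulk} holds for $d\ge d_1$, and let
$m_0=\max(34,d_1^2)$.

Suppose that $m\ge m_0$, and let $q=\lceil\sqrt{2m}\,\rceil$. Then $d\ge q$, so
$d$ is a sum of integers $d'$ with $q\le d'\le2q-1$. Each of them satisfies
$d'\ge d_1$ and $2m\le d'^2\le9m$, since $2\sqrt{2m}+1\le3\sqrt m$ for $m\ge34$.
Hence $K(m,d')>0$ for each $d'$, and $K(m,d)>0$.

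For each of the finitely many $m$ with $4\le m<m_0$, the last assertion of
Corollary \ref{stable}, applied to $\Gamma_m$, shows that $K(m,d)>0$ for large
$d$. For $m=3$ this holds for all $d\ge2$, because $3\times3\times3$ tensors have
invariants of degrees $6$ and $9$ (see \cite{bi,ay}). For $m=2$, Manivel's
theorem says that $K(2,d)>0$ exactly when $d$ is even. The case $m=1$ is trivial.
This proves (1).

For (2), the weight $\lambda$ is a sum of weights $\lcm(2,d)\,\omega_m$. By (1)
and duality, it only remains to check that $2d\omega_2\in\Gamma_d$ for odd $d$.
After conjugating the two rectangles $(4^d)$, this means that
$2d\omega_2\in\Gamma_4$. Every binary quartic is the determinant of a pencil of
$4\times4$ matrices. So the quadratic and cubic invariants of binary quartics
show that $4\omega_2$ and $6\omega_2$ belong to $\Gamma_4$. Hence so does
$2d\omega_2$ for every $d\ge2$, and Theorem 2 is proved.

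\end{document}
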